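\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zug}[1]{\langle#1\rangle}
\newcommand{\ctls}{CTL$^\star$\xspace}
\newcommand{\bfls}{BFL$^\star$\xspace}
\newcommand{\bflp}{BFL$^\star_{\rm path}$\xspace}
\newcommand{\Af}{\mathcal{A}}
\newcommand{\Ef}{\mathcal{E}}
\newcommand{\true}{{\bf true}}
\newcommand{\ap}[1]{\mathit{#1}}
\newcommand{\All}{\mathsf{All}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Let}{\mathsf{Let}}

\title{The Exact Complexity of Flow Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The flow logic \bfls of Kupferman and Vardi extends \ctls with quantifiers over the flows of a network. Its model-checking problem is PSPACE-complete. Its network complexity, which is the complexity for a fixed formula, was known only to lie between the Boolean hierarchy and $\Delta_2^P={\rm P}^{\rm NP}$.

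We prove that the network complexity is $\Theta_2^P$-complete. Logarithmically many NP queries suffice for every formula, however deeply its flow quantifiers are nested. Hardness holds for one formula with two unnested flow quantifiers and no atomic propositions, on acyclic networks with unit capacities. When the formula is part of the input, the CTL-like fragment BFL is $\Delta_2^P$-complete.

We then classify the extensions of the logic. Positive paths, maximal flows, non-integral flows, and past operators leave the network complexity unchanged. A prefix of $k$ alternating blocks of quantifiers over flow values makes it $\Sigma_{k+1}^P$-complete. Letting flow quantifiers apply to path formulas makes it EXPSPACE-complete, already in the linear fragment. Finally, we show that the known $\Delta_2^P$ bound for value queries is tight, and that satisfiability of \bfls, whose decidability was open, is undecidable.
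\end{abstract}

\section{Introduction}

A \emph{flow} in a network sends units from a source to targets along edges of limited capacity. Classical algorithms find a flow of largest value~\cite{AMO93}. Applications often impose further requirements, which depend on how the vertices are labeled and on how the flow is spread among them. Kupferman and Vardi~\cite{KV19} introduced the logic \bfls for stating such requirements. It adds to \ctls \emph{flow propositions}, which compare the flow in a vertex with a constant, and the \emph{flow quantifiers} $\Ef$ and $\Af$, which range over flows. For example, $\Ef AG(\ap{server}\rightarrow(\geq 1))$ asks for one flow that serves all the servers.

The main result of~\cite{KV19} concerns model checking. The problem is PSPACE-complete, and its \emph{network complexity}, in which the formula is fixed, is in $\Delta_2^P$ (Theorems~5.1 and~5.3 there). For the network complexity, they prove NP-hardness and co-NP-hardness, and state hardness for each level of the Boolean hierarchy in a footnote. The exact complexity is left open, and we know of no later improvement of either bound.

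We close the gap. The network complexity of \bfls is complete for $\Theta_2^P$, the class of problems solvable in polynomial time with $O(\log n)$ queries to an NP oracle. The single formula
\[
 EX(EX\sigma\wedge EX\neg\sigma),\qquad\text{where }\sigma=\Ef AXEX(\geq 1),
\]
is already as hard as any other. The reduction behind this extends to nested flow quantifiers, and shows that each level of nesting is worth $\Theta(\log n)$ queries. This determines the complexity of the fragment BFL when the formula is not fixed.

We go on to determine the network complexity of each of the five extensions considered in~\cite{KV19}. Four of them are free. The fifth, quantification over flow values, reaches every level of the polynomial hierarchy.

We also study flow quantifiers that are applied to path formulas. The grammar of~\cite{KV19} does not generate them, but the examples given there for the linear fragment LFL use them; one such example is $A\Ef((=10)\wedge X(\geq 4))$. The difference is large. We give a fixed formula of this very shape whose model-checking problem is EXPSPACE-complete. Hence the PSPACE and $\Delta_2^P$ upper bounds, which hold for the grammar, fail unconditionally for the language of these examples.

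The table summarizes the results. Every entry is a completeness result.

\begin{center}
\small
\begin{tabular}{|l|l|l|}
\hline
Logic & Formula is input & Formula is fixed\\
\hline
\bfls & PSPACE \cite{KV19} & $\Theta_2^P$ (Thm.~\ref{main})\\
BFL & $\Delta_2^P$ (Thm.~\ref{bfl}) & $\Theta_2^P$ (Thm.~\ref{main})\\
Positive paths, maximal or real flows, past & PSPACE \cite{KV19} & $\Theta_2^P$ (Thm.~\ref{free})\\
$k\geq 1$ blocks of value quantifiers & PSPACE \cite{KV19} & $\Sigma_{k+1}^P$ (Thm.~\ref{values})\\
Flow quantifiers on path formulas & EXPSPACE (Thm.~\ref{exp}) & EXPSPACE (Thm.~\ref{exp})\\
\hline
\end{tabular}
\end{center}

Two further results complete the paper. The $\Delta_2^P$ bound of~\cite{KV19} for value queries cannot be improved (Theorem~\ref{query}), and the satisfiability problem, posed there as open, is undecidable (Theorem~\ref{sat}).

\subsection*{Related work}

The closest logic is quantified CTL under the structure semantics, whose quantifiers range over labelings of the states. Laroussinie and Markey~\cite{LM14} determined its complexity. For a fixed formula, one level of quantification gives $\Theta_2^P$, and further levels climb the polynomial hierarchy. In \bfls nesting does not climb, since an inner flow quantifier discards the outer flow. It takes value variables to carry information from one flow to the next. Satisfiability of quantified \ctls is undecidable under the same semantics~\cite{Fre01,LM14}. There, a quantifier can single out any state. Flows need not be able to do so, and our formula has to force this ability.

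We use several known techniques. The upper bound is the census argument that underlies the equivalence of parallel and logarithmically many NP queries~\cite{Hem89,BH91}. The lower bounds start from Krentel's description of oracle computations by lexicographic maxima~\cite{Kre88}; see also Wagner~\cite{Wag87}. Simulating adaptive queries by a nested formula, each level of which consults the previous one, goes back to Laroussinie, Markey, and Schnoebelen~\cite{LMS01}. Schnoebelen~\cite{Sch03} related branching-time logics to polylogarithmically many queries.

Barcel\'o, Fontaine, and Lin~\cite{BFL15} obtained EXPSPACE-hardness for a fixed formula of a register logic on data graphs. Like them, we let a path spell a computation whose cells carry binary addresses. Our formula has no registers, and a single universally quantified flow performs all comparisons between cells.

\section{The Flow Logic \bfls}

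We recall the definitions of~\cite{KV19}. A \emph{flow network} $N=\zug{AP,V,E,c,\rho,s,T}$ is a finite directed graph $(V,E)$ with capacities $c:E\rightarrow\N$, a labeling $\rho:V\rightarrow 2^{AP}$, a source $s$ without incoming edges, and a set $T\subseteq V\setminus\{s\}$ of targets without outgoing edges. Every target is reachable from $s$, and every vertex reaches a target. A \emph{flow} is a function $f:E\rightarrow\N$ with $f\leq c$ that is conserved at all vertices outside $\{s\}\cup T$. We write $f(v)$ for the flow entering $v\neq s$, and $f(s)$ for the flow leaving $s$. A flow is \emph{maximal} if it maximizes $f(s)$. A \emph{target $v$-path} is a finite, not necessarily simple, path from $v$ to $T$.

State formulas $\varphi$ and path formulas $\psi$ are given by
\begin{align*}
\varphi&::=\true\mid p\mid(>\gamma)\mid(\geq\gamma)\mid\neg\varphi\mid\varphi\vee\varphi\mid A\psi\mid\Af\varphi,\\
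\psi&::=\varphi\mid\neg\psi\mid\psi\vee\psi\mid X\psi\mid\psi U\psi,
\end{align*}
where $p\in AP$ and $\gamma\in\N$. Formulas are evaluated with respect to a flow $f$.
\begin{itemize}
\item $v,f\models(\geq\gamma)$ iff $f(v)\geq\gamma$, and similarly for $(>\gamma)$.
\item $v,f\models A\psi$ iff $\pi,f\models\psi$ for every target $v$-path $\pi$.
\item $v,f\models\Af\varphi$ iff $v,f'\models\varphi$ for every flow $f'$.
\end{itemize}
The other operators are read as in LTL on finite words, with $X\psi$ false at the last position. We use the abbreviations $F$, $G$, $E=\neg A\neg$, $\Ef=\neg\Af\neg$, $(\leq\gamma)$, and $(=\gamma)$. In particular, $\neg EX\true$ holds exactly in the targets.

The logic \bfls consists of the state formulas in which every flow proposition is in the scope of a flow quantifier, and $N\models\varphi$ means that $\varphi$ holds in $s$. In the fragment BFL, each temporal operator is directly preceded by $A$ or $E$. A \emph{Flow-LTL} formula is a path formula with no quantifiers. The \emph{flow depth} of a formula is the largest number of nested flow quantifiers in it.

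Capacities are written in binary unless we say otherwise, and reductions are polynomial-time many-one. The network complexity of a logic is \emph{$\mathcal C$-complete} if $\{N:N\models\varphi\}$ is in $\mathcal C$ for every formula $\varphi$, and is $\mathcal C$-hard for some $\varphi$. We write ${\rm P}^{{\rm NP}[m(n)]}$ for polynomial time with $m(n)$ adaptive NP queries, so that $\Theta_2^P={\rm P}^{{\rm NP}[O(\log n)]}$. Logarithms are to base $2$.

\section{Model Checking}\label{sec mc}

In this section we prove the following two theorems.

\begin{thm}\label{main}
The network complexity of \bfls is $\Theta_2^P$-complete. Hardness holds for a BFL formula of flow depth $1$ with two flow quantifiers and no atomic propositions, on networks in which all capacities are $1$ and all paths have at most six edges.
\end{thm}

\begin{thm}\label{bfl}
BFL model checking is $\Delta_2^P$-complete. For every fixed $i\geq 0$, its restriction to formulas of flow depth at most $(\log|V|)^i$ is ${\rm P}^{{\rm NP}[O(\log^{i+1}n)]}$-complete.
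\end{thm}

\subsection{The upper bound}

The algorithm of~\cite{KV19} asks the oracle, for each vertex, which flow-quantified subformulas hold in it. We ask only how many such pairs of a vertex and a subformula there are. Once it is given this number, the oracle can recover the pairs by itself.

\begin{lem}\label{upper}
Let $\varphi$ have flow depth $d$ and $k$ flow quantifiers. If $\varphi$ is fixed, or if it is part of the input and belongs to BFL, then $N\models\varphi$ can be decided in polynomial time with $d\lceil\log(k|V|+1)\rceil+1$ queries to an NP oracle.
\end{lem}

\begin{proof}
Write all flow quantifiers as $\Ef$. For $1\leq j\leq d$, let $\mathcal F_j$ be the set of subformulas of the form $\Ef\xi$ that have flow depth exactly $j$. Their truth in a vertex does not depend on a flow. Let
\[
S_j=\{(v,\eta)\in V\times\mathcal F_j: v\models\eta\}.
\]

Consider sets $R_i\subseteq V\times\mathcal F_i$, for $i<j$. A \emph{witness} for $(v,\Ef\xi)\in V\times\mathcal F_j$ relative to these sets is a flow $f$ such that $v,f\models\xi$ when the outermost flow-quantified subformulas of $\xi$ are read as atomic propositions, interpreted by the $R_i$. Checking a witness is \ctls model checking over finite paths. This takes polynomial time for a fixed formula, by a product with a fixed automaton for each path formula. It also takes polynomial time for BFL, by graph searches.

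A \emph{certificate} for $(n_1,\ldots,n_j)$ consists of sets $R_i\subseteq V\times\mathcal F_i$ with $|R_i|=n_i$, for $i\leq j$, together with a witness for each member of each $R_i$ relative to $R_1,\ldots,R_{i-1}$. Certificates have polynomial size, so their existence is an NP question.

Suppose that $n_i=|S_i|$ for all $i<j$, and consider a certificate. If $R_1,\ldots,R_{i-1}$ equal $S_1,\ldots,S_{i-1}$, then the witnesses show that $R_i\subseteq S_i$. For $i<j$, equality follows from the cardinalities. By induction, $R_i=S_i$ for all $i<j$, and $R_j\subseteq S_j$. Conversely, every subset of $S_j$ extends to such a certificate. Thus a certificate exists iff $n_j\leq|S_j|$.

We can therefore compute $|S_1|,\ldots,|S_d|$ in turn, each by a binary search in $\{0,\ldots,k|V|\}$. The last query asks for a certificate for $(|S_1|,\ldots,|S_d|)$ whose sets make $\varphi$ true in $s$. These sets can only be $S_1,\ldots,S_d$, so the answer is positive iff $N\models\varphi$.
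\end{proof}

\subsection{The lower bound}

Let $\theta$ be a CNF formula, and let $Z_1,Z_2,\ldots$ be disjoint lists of its variables. For an assignment $\tau$, let $\tau_j$ be the number whose binary representation is given by the values of $Z_j$. A \emph{$(d,w)$-instance} is a satisfiable $\theta$ with $d$ such lists, each of length $w$; it may have further variables. Its \emph{optimum} $(o_1,\ldots,o_d)$ is the lexicographically largest vector $(\tau_1,\ldots,\tau_d)$ over the satisfying assignments $\tau$. The next lemma is essentially from~\cite{Kre88}.

\begin{lem}\label{krentel}
Let $L\in{\rm P}^{{\rm NP}[m(n)]}$. Given a word $x$ and unary numbers $d,w$ with $dw>m(|x|)$, one can construct in polynomial time a $(d,w)$-instance such that $x\in L$ iff $o_d$ is odd.
\end{lem}

\begin{proof}
Take a machine for $L$ with a SAT oracle. Using a clock and dummy queries, we make it ask exactly $dw-1$ queries, whatever answers it gets. Call $a_1\cdots a_{dw}\in\{0,1\}^{dw}$ \emph{feasible} if, in the run on $x$ with answers $a_1,\ldots,a_{dw-1}$, every query answered by $1$ is satisfiable and the output is $a_{dw}$. Feasibility is an NP property. So the Cook--Levin construction gives a CNF formula whose satisfying assignments, restricted to $Z_1\cdots Z_d$, are exactly the feasible words.

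The word formed by the correct answers and the correct output is feasible. A larger word first differs from it by having $1$ instead of $0$. It then either answers an unsatisfiable query by $1$ or misreports the output, so it is not feasible. Hence the last bit of the optimum is the correct output.
\end{proof}

We now define the formulas. Let $\ap{lit}=EXEX\neg EX\true$, which says that a target can be reached in exactly two steps, and let
\begin{align*}
\sigma_1&=\Ef AXEX(\geq 1),\\
\sigma_{k+1}&=\Ef AXEX\big((\ap{lit}\wedge(\geq 1))\vee(\neg\ap{lit}\wedge\neg\sigma_k)\big),\\
\Phi_d&=EX(EX\sigma_d\wedge EX\neg\sigma_d).
\end{align*}
As $\sigma_k$ occurs only once in $\sigma_{k+1}$, the BFL formula $\Phi_d$ has length $O(d)$. Its flow depth is $d$.

\begin{lem}\label{lower}
Given a $(d,w)$-instance $\theta$, one can construct, in time polynomial in $|\theta|$, $d$, and $2^w$, an acyclic network $N$ with unit capacities and more than $2^w$ vertices such that $N\models\Phi_d$ iff $o_d$ is odd. If $d=1$, all paths in $N$ have at most six edges.
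\end{lem}

\begin{proof}
The idea is to have a vertex $q_{j,b}$ that tests whether $o_j\geq b$. It learns $o_1,\ldots,o_{j-1}$ from the corresponding vertices for the earlier lists.

For $1\leq j\leq d$ and $0\leq a<2^w$, let $D_{j,a}$ be the clause of $w$ literals that says $\tau_j\neq a$. The network has a source $s$, one target $t$, and the following vertices and edges, all of capacity $1$.
\begin{enumerate}
\item For each variable $y$, there are \emph{literal vertices} $y$ and $\bar y$ and a vertex $g_y$, with edges from $s$ to both literals, from both literals to $g_y$, and from $g_y$ to $t$.
\item For each clause of $\theta$ and each clause $D_{j,a}$, there is a vertex with edges to its literals.
\item For $1\leq i<d$ and $0\leq a<2^w$, there is a vertex $D'_{i,a}$ with edges to the literals of $D_{i,a}$ and to $q_{i,a+1}$.
\item For $1\leq j\leq d$ and $1\leq b\leq 2^w$, there is a vertex $q_{j,b}$. It has edges to all clauses of $\theta$, to $D_{j,a}$ for all $a<b$, and to $D'_{i,a}$ for all $i<j$ and all $a$.
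\item For each odd $b<2^w$, there is a vertex $r_b$, with an edge from $s$ and edges to $q_{d,b}$ and $q_{d,b+1}$.
\end{enumerate}
A path from $q_{j,b}$ meets other vertices $q_{i,b'}$ only with $i<j$, so $N$ is acyclic. For $d=1$, a longest path has the form $s,r_b,q_{1,b'},\text{clause},\text{literal},g_y,t$. The formula $\ap{lit}$ holds in the literal vertices and fails in the vertices $q_{j,b}$.

Call a literal \emph{active} in a flow if its vertex satisfies $(\geq 1)$. Since $f(y)+f(\bar y)=f(g_y)\leq 1$, the active literals of a flow are all true in some assignment. Conversely, the true literals of any assignment are the active literals of a flow: send one unit from $s$ through each of them to $t$.

We claim that for all $j\leq k$,
\begin{equation}\label{claim}
q_{j,b}\models\sigma_k\quad\text{iff}\quad b\leq o_j.
\end{equation}
The proof is by induction on $k$. A vertex two steps below $q_{j,b}$ is a literal, or is some $q_{i,a+1}$ with $i<j$. The second case does not occur when $k=1$. When $k>1$, the induction hypothesis says that $\neg\sigma_{k-1}$ holds in $q_{i,a+1}$ iff $a\geq o_i$. Hence $q_{j,b}\models\sigma_k$ iff some flow has an active literal in each of the following clauses:
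\[
\text{the clauses of }\theta;\qquad D_{j,a}\text{ for }a<b;\qquad D_{i,a}\text{ for }i<j\text{ and }a<o_i.
\]
Equivalently, $\theta$ has a satisfying assignment $\tau$ with $\tau_j\geq b$ and with $\tau_i\geq o_i$ for all $i<j$. By the maximality of the optimum, the latter inequalities force, one after another, $\tau_1=o_1,\ldots,\tau_{j-1}=o_{j-1}$, and then $\tau_j\leq o_j$. So such a $\tau$ exists only if $b\leq o_j$. If $b\leq o_j$, an optimal assignment is such a $\tau$. This proves~\eqref{claim}.

The successors of $s$ are the literals and the vertices $r_b$. A literal has only one successor, so it fails $EX\sigma_d\wedge EX\neg\sigma_d$. By~\eqref{claim}, the vertex $r_b$ satisfies this formula iff $o_d=b$. Thus $N\models\Phi_d$ iff $o_d$ is odd.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{bfl}]
All upper bounds follow from Lemma~\ref{upper}. For the lower bounds, we apply Lemmas~\ref{krentel} and~\ref{lower} to inputs of length $n\geq 2$.

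For a language in $\Theta_2^P$, take $d=1$ and $w=O(\log n)$. The network has polynomial size, and the formula is always $\Phi_1$. For a language in $\Delta_2^P$, take $w=1$ and $d$ polynomial in $n$. For a language in ${\rm P}^{{\rm NP}[O(\log^{i+1}n)]}$, take $d=\lfloor\log n\rfloor^i$ and $w=C\lceil\log n\rceil$, for a large enough constant $C$. Then $|V|\geq n$, so $d\leq(\log|V|)^i$.
\end{proof}

\begin{rem}
Two flow quantifiers are necessary in Theorem~\ref{main}, unless NP $=$ co-NP. Indeed, a formula with a single occurrence of a subformula $\Ef\xi$ is monotone or antitone in the set of vertices that satisfy $\Ef\xi$. By guessing a subset of this set, with witnesses, we place the problem in NP or in co-NP. Also, if the problem for $\Phi_1$ were in the Boolean hierarchy, then that hierarchy would collapse, and with it the polynomial hierarchy~\cite{Kad88}.
\end{rem}

\section{Model Checking Extensions of \bfls}

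We first treat the five extensions defined in~\cite[Section~4]{KV19}, and then turn to flow quantifiers on path formulas.

\subsection{Positive paths, maximal flows, non-integral flows, and past}

The quantifier $A^+$, used in the scope of a flow quantifier, ranges over the target paths all of whose edges carry positive flow. The quantifiers $\Ef^{\max}$ and $\Ef^{\R}$ range over maximal flows and over real-valued flows. In the extension by the past operators ``yesterday'' and ``since'', a path quantifier in $v$ ranges over the target $s$-paths with a marked occurrence of $v$.

\begin{thm}\label{free}
The network complexity of \bfls with all four of these extensions is $\Theta_2^P$-complete. Hardness holds also when all flow quantifiers are $\Ef^{\max}$, and when all are $\Ef^{\R}$.
\end{thm}

\begin{proof}
The proof of Lemma~\ref{upper} needs only that witnesses have polynomial size and can be checked in polynomial time. Given a flow, $A^+$ is evaluated in the subgraph of edges with positive flow. A fixed path formula with past operators defines a regular language of words with a marked position, so it too is evaluated by a product with a fixed automaton. For $\Ef^{\max}$, we also compare $f(s)$ with the value of a maximal flow, which is computable in polynomial time.

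For $\Ef^{\R}\xi$, as in~\cite[Section~6.3]{KV19}, the witness lists the truth values of the flow propositions of $\xi$ in all vertices. It also lists the edges with positive flow. These data determine the truth of $\xi$. They come from a real-valued flow iff a system of strict and non-strict linear inequalities is solvable, which is decidable in polynomial time.

For hardness, consider the proof of Lemma~\ref{lower}. The inequality $f(y)+f(\bar y)\leq 1$ prevents two opposite literals from being active even when $f$ is real-valued. The flow that we associated with an assignment is integral, and it is maximal because it saturates all edges into $t$. So the proof applies to both quantifiers.
\end{proof}

\subsection{Quantification on flow values}

The logic BFL$^\star(\{+,*\})$ has variables that range over $\N$, and state formulas $\forall x\varphi$ and $\exists x\varphi$. The bound in a flow proposition may be any term built from variables and constants by addition and multiplication. A formula has a \emph{$k$-block prefix} if it is of the form $\exists\bar x_1\forall\bar x_2\cdots Q\bar x_k\,\varphi$, where the $k$ blocks alternate and $\varphi$ has no value quantifiers.

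\begin{thm}\label{values}
Consider the logic BFL$^\star(\{+,*\})$.
\begin{enumerate}
\item For every $k\geq 1$, the network complexity of the formulas with a $k$-block prefix is $\Sigma_{k+1}^P$-complete. Hardness does not require arithmetic operations.
\item For every fixed formula, model checking is in the polynomial hierarchy.
\item If capacities are written in unary, the network complexity is $\Theta_2^P$-complete.
\end{enumerate}
\end{thm}

For the lower bound, we let the network decode a flow value into an assignment. Let $\theta$ be a CNF formula whose variables are partitioned into nonempty lists $Z_1,Z_2,\ldots$ of lengths $w_1,w_2,\ldots$. Let $\omega(y)$ be the power of $2$ that the variable $y$ contributes to the number of its list, and let $M=\sum_y\omega(y)$. The network $N_\theta$ has a source $s$, a target $t$, and the following vertices and edges.
\begin{itemize}
\item For each list $Z_i$, there is a vertex $u_i$ labeled $\ap{sum}_i$, with an edge to $t$ of capacity $2^{w_i}-1$.
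\item For each $y\in Z_i$, there are vertices $y$ and $\bar y$ and a vertex $g_y$ labeled $\ap{var}$. The edges $\zug{s,g_y}$, $\zug{g_y,y}$, $\zug{g_y,\bar y}$, $\zug{y,u_i}$, and $\zug{\bar y,t}$ have capacity $\omega(y)$.
\item For each clause, there is a vertex labeled $\ap{clause}$, with an edge from $s$ and edges to its literals, all of capacity $0$.
\end{itemize}
The value of a maximal flow is $M$. Let
\[
\xi=AX\big((\ap{var}\rightarrow EX(\leq 0))\wedge(\ap{clause}\rightarrow EX(\geq 1))\big).
\]

\begin{lem}\label{decode}
If $s,f\models\xi$ in $N_\theta$, then $\theta$ has a satisfying assignment $\tau$ with $f(u_i)\leq\tau_i$ for all $i$, and with equality if $f(s)=M$. Conversely, for every satisfying assignment $\tau$ there is a flow $f$ with $s,f\models\xi$, $f(s)=M$, and $f(u_i)=\tau_i$ for all $i$.
\end{lem}

\begin{proof}
Every flow satisfies $f(y)+f(\bar y)=f(g_y)\leq\omega(y)$ and $f(u_i)=\sum_{y\in Z_i}f(y)$. Assume that $\xi$ holds, and set $\tau(y)=1$ iff $f(y)>0$. One of $f(y)$ and $f(\bar y)$ is $0$, so every literal with positive flow is true in $\tau$. Hence $\tau$ satisfies $\theta$, and $f(u_i)\leq\tau_i$. If $f(s)=M$, then $f(g_y)=\omega(y)$ for all $y$. So $f(y)\in\{0,\omega(y)\}$, and equality holds. For the converse, send $\omega(y)$ units through the true literal of each variable $y$.
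\end{proof}

\begin{proof}[Proof of Theorem~\ref{values}]
Let $C=1+\sum_e c(e)$. As observed in~\cite[Lemma~6.1]{KV19}, variables can be restricted to $\{0,\ldots,C\}$. Indeed, truncation at $C$ respects addition and multiplication, and a flow proposition depends only on the truncated value of its bound. So values, like flows, have polynomially many bits.

For the upper bound in (1), note that once the variables have values, the rest of the formula can be evaluated in $\Delta_2^P$ as in Lemma~\ref{upper}. The values affect only the constants in the flow propositions. A $\Delta_2^P$ predicate preceded by $k$ alternating blocks of polynomially bounded quantifiers, starting with $\exists$, is in $\Sigma_{k+1}^P$.

For (2), we show by induction that the truth of each state subformula, given a network, a vertex, a flow, and a valuation, is decidable in the polynomial hierarchy. Flow quantifiers and value quantifiers are polynomially bounded quantifiers. A path quantifier is evaluated in polynomial time with an oracle for its state subformulas.

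For (3), there are only polynomially many valuations. In the proof of Lemma~\ref{upper}, replace the pairs $(v,\eta)$ by triples that also contain a valuation of the free variables of $\eta$. A witness is checked in polynomial time by evaluating the subformulas under all valuations, and each binary search still takes $O(\log n)$ queries. Hardness follows from Theorem~\ref{main}.

It remains to prove hardness in (1). We reduce from the truth of $\exists Z_1\forall Z_2\cdots QZ_{k+1}\,\mu$, where $\mu=\theta$ for even $k$, $\mu=\neg\theta$ for odd $k$, and $\theta$ is in CNF. This problem is $\Sigma_{k+1}^P$-complete~\cite{Wra76}. In the source of $N_\theta$, the formula $\ap{max}(x_0)=\Ef(\geq x_0)\wedge\neg\Ef(>x_0)$ holds iff $x_0=M$. The formula $\ap{ok}_i(x_i)=\Ef EF(\ap{sum}_i\wedge(\geq x_i))$ holds there iff $x_i<2^{w_i}$. For such values, Lemma~\ref{decode} shows that
\[
\chi=\Ef\Big((\geq x_0)\wedge\xi\wedge\bigwedge_{i=1}^k EF(\ap{sum}_i\wedge(=x_i))\Big)
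\]
holds iff $\theta$ has a satisfying assignment with $\tau_i=x_i$ for all $i\leq k$. Let $\chi'$ be $\chi$ for even $k$ and $\neg\chi$ for odd $k$. The quantified Boolean formula is then true iff $N_\theta$ satisfies
\[
\exists x_0\exists x_1\forall x_2\exists x_3\cdots Qx_k\,\Big(\ap{max}(x_0)\wedge\ap{ok}_1(x_1)\wedge\big(\ap{ok}_2(x_2)\rightarrow(\ap{ok}_3(x_3)\wedge(\cdots\chi'))\big)\Big).
\]
Here the guard of an existential variable is followed by $\wedge$, and the guard of a universal one by $\rightarrow$. This formula has a $k$-block prefix and depends only on $k$.
\end{proof}

\subsection{Flow quantifiers on path formulas}

Let \bflp be \bfls with the additional rule that $\Af\psi$ is a path formula whenever $\psi$ is. We define $\pi,f\models\Af\psi$ iff $\pi,f'\models\psi$ for all flows $f'$. This is the meaning that the LFL examples have in~\cite[Section~4.6]{KV19}.

\begin{thm}\label{exp}
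\bflp model checking is EXPSPACE-complete. Moreover, there is a fixed Flow-LTL formula $\psi'$ for which deciding $N\models A\Ef\psi'$ is EXPSPACE-hard, on networks with capacities $0$ and $1$.
\end{thm}

\begin{proof}
We start with the upper bound. A network has at most exponentially many flows. We process the subformulas $A\psi$ from the inside out, and store their truth values for all pairs $(v,f)$. Consider the current $A\psi$, and treat the subformulas processed earlier as atomic. The \emph{type} of a target path $\pi$ consists of its first vertex and of the set of pairs $(\eta,f)$ such that $\eta$ is a subformula of $\psi$ and $\pi,f\models\eta$. A type has exponential size.

The type of a path $v\cdot\pi$ can be computed in exponential time from $v$ and the type of $\pi$, by induction on $\eta$. For $X$ and $U$ we use the one-step expansion laws. For $\Af\eta$ we inspect the entries $(\eta,f')$ that have just been computed. The types of one-vertex paths are computed similarly. Now $v,f\not\models A\psi$ iff, by starting in a target and guessing a path backwards, we can reach a type that has first vertex $v$ and does not contain $(\psi,f)$. This takes nondeterministic exponential space, which suffices by Savitch's theorem.

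For the lower bound, we let a path spell a computation whose cells carry binary addresses. A flow selects an address or a bit position, and the formula checks the computation at the selected places.

\medskip\noindent{\bf The machine.}
By padding, there is an EXPSPACE-complete language $K$ of nonempty binary words that is decidable in space $O(2^{|x|})$. For an input $x$, let $n=|x|+2$ and $W=2^n$, and let $e$ be the number with binary representation $01x$. Then $1<e<W-2$.

Consider a tape with cells $1,\ldots,W-2$ that is blank, except for endmarkers in its first and last cells and a mark in cell $e$. Using tape compression, a fixed deterministic machine that starts in cell $1$ can recover $x$ by counting and decide whether $x\in K$, without leaving these cells. Write its computation as
\[
u_0u_1u_2\cdots=\#C_0\#C_1\#\cdots,
\]
where a halting configuration is repeated forever. The letters belong to a fixed alphabet $\Gamma$, and the scanned cell also records the state. Consecutive configurations are $W-1$ positions apart. Hence, for a fixed function $\delta:\Gamma^3\rightarrow\Gamma$,
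\begin{equation}\label{rule}
u_{i+W}=\delta(u_i,u_{i+1},u_{i+2})\qquad\text{for all }i\geq 0.
\end{equation}
The letters $u_0,\ldots,u_{W-1}$ all equal the blank $\Box$, except that the positions $(e_1,\ldots,e_5)=(0,1,e,W-2,W-1)$ hold fixed letters $\gamma_1,\ldots,\gamma_5$. We have $x\in K$ iff some $u_i$ records the accepting state.

\medskip\noindent{\bf The network.}
The network $N_x$ has a source $s$, a target $t$, and the following vertices, for $1\leq j\leq n$, $a\in\{0,1\}$, and $\gamma\in\Gamma$.
\begin{itemize}
\item $p_j$ is labeled $\ap{pos}$, and $p_1$ is also labeled $\ap{first}$.
\item $b_{j,a}$ is labeled $\ap{bit}$. It is labeled $\ap{one}$ if $a=1$, and $\ap{off}_r$ if $a$ differs from the $j$-th bit of $e_r$. Bit $1$ is the most significant.
\item $\ell_\gamma$ is labeled $\ap{cell}$ and $\gamma$, and also $\ap{acc}$ if $\gamma$ records the accepting state.
\item $h_0,\ldots,h_n$ are labeled $\ap{aux}$.
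\end{itemize}
The edges of capacity $0$ are
\[
\zug{p_j,b_{j,a}},\quad\zug{b_{j,a},p_{j+1}}\ (j<n),\quad\zug{b_{n,a},\ell_\gamma},\quad\zug{\ell_\gamma,p_1},\quad\zug{\ell_\gamma,t}.
\]
The edges of capacity $1$ are
\[
\zug{s,p_j},\quad\zug{p_j,h_0},\quad\zug{s,b_{j,a}},\quad\zug{b_{j,a},h_j},\quad\zug{h_0,t},\quad\zug{h_j,t}.
\]
Thus a flow passes through at most one of the vertices $p_j$ and, for each $j$, through at most one of $b_{j,0}$ and $b_{j,1}$. Every such choice is realized by a flow.

A \emph{block} is a path $p_1,b_{1,a_1},\ldots,p_n,b_{n,a_n},\ell_\gamma$. Its \emph{address} is $a_1\cdots a_n$ and its \emph{letter} is $\gamma$.

\medskip\noindent{\bf The formula.}
We use the abbreviations
\begin{gather*}
\All\,\eta=(\ap{bit}\rightarrow\eta)\,U\,\ap{cell},\qquad
\Let_\gamma=\neg\ap{cell}\,U\,\gamma,\\
\Next\,\eta=\neg\ap{cell}\,U\,(\ap{cell}\wedge X(\ap{first}\wedge\eta)).
\end{gather*}
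Inside a block they say, respectively, that its remaining bit vertices satisfy $\eta$, that its letter is $\gamma$, and that there is a next block and $\eta$ holds at its start. We also let
\begin{gather*}
\ap{mark}=\ap{pos}\wedge(\geq 1),\qquad\ap{sel}=\ap{first}\wedge\All(\geq 1),\qquad\ap{at}_r=\All\,\neg\ap{off}_r,\\
\ap{init}=\bigwedge_{r=1}^5(\ap{at}_r\rightarrow\Let_{\gamma_r})\wedge\Big(\Let_\Box\vee\bigvee_{r=1}^5\ap{at}_r\Big).
\end{gather*}
At the start of a block with address $a$, the formula $\ap{init}$ says that the letter is $u_a$. Let $\psi$ be the conjunction of the following formulas, where $\oplus$ is exclusive or:
\begin{align*}
\psi_1={}&G\neg\ap{aux}\wedge X(\ap{first}\wedge\All\,\neg\ap{one})\wedge F\ap{acc},\\
\psi_2={}&G\Big((\ap{mark}\wedge\Next\,\true)\rightarrow\\
&\qquad\big(X(\ap{one}\oplus X\All\,\ap{one})\leftrightarrow\Next(\neg\ap{mark}\,U\,(\ap{mark}\wedge X\ap{one}))\big)\Big),\\
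\psi_3={}&X\big((\ap{first}\rightarrow\ap{init})\,U\,(\ap{first}\wedge\ap{init}\wedge\All\,\ap{one})\big),\\
\psi_4={}&\bigwedge_{\alpha,\beta,\gamma\in\Gamma}G\Big((\ap{sel}\wedge\Let_\alpha\wedge\Next\,\Let_\beta\wedge\Next\,\Next\,\Let_\gamma\wedge XF\ap{sel})\rightarrow\\
&\qquad\qquad\quad X\big(\neg\ap{sel}\,U\,(\ap{sel}\wedge\Let_{\delta(\alpha,\beta,\gamma)})\big)\Big).
\end{align*}
The formula $\psi$ does not depend on $x$.

\medskip\noindent{\bf Correctness.}
A target $s$-path satisfies $\psi_1$ iff it has the form $s\,B_0\cdots B_m\,t$ for blocks $B_i$, the address of $B_0$ is $0$, and some letter records the accepting state. Consider such a path, and let $\lambda_i$ be the letter of $B_i$.

If a flow passes through no $p_j$, then $\psi_2$ holds vacuously. If it passes through $p_j$, then $\psi_2$ says that bit $j$ changes from a block to the next exactly when all the less significant bits of the former are $1$. So $\psi_2$ holds under all flows iff each $B_i$ has address $i\bmod W$. Assume that this is the case. Then $\psi_3$ holds iff $m\geq W-1$ and $\lambda_i=u_i$ for all $i<W$.

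Under a given flow, $\ap{sel}$ holds either nowhere, or exactly at the starts of the blocks with one particular address. Every address is selected by some flow. If $B_i$ is selected, then the next selected block, if there is one, is $B_{i+W}$. So $\psi_4$ holds under all flows iff $\lambda_{i+W}=\delta(\lambda_i,\lambda_{i+1},\lambda_{i+2})$ whenever $i+W\leq m$.

By~\eqref{rule}, the target $s$-paths that satisfy $\Af\psi$ are therefore exactly the correctly addressed encodings of those prefixes of $u_0u_1\cdots$ that have length at least $W$ and contain the accepting state. Hence $N_x\models A\Ef\neg\psi$ iff $x\notin K$. Since EXPSPACE is closed under complement, we can take $\psi'=\neg\psi$.
\end{proof}

\begin{rem}
Both the alternation and the added rule are needed for this jump. For a Flow-LTL formula $\psi$, the formula $A\Af\psi$ is equivalent to $\Af A\psi$, whose network complexity is in co-NP. If LFL is read strictly according to the grammar of~\cite{KV19}, then a flow quantifier has no temporal operator in its scope. It only asks whether the flow in the current vertex can lie in one of finitely many intervals. This is decidable in polynomial time~\cite[Lemma~7.1]{KV19}, so the network complexity under that reading is in P.
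\end{rem}

\section{Query Checking}

A \emph{value query} is a formula in which the bound of one flow proposition is a placeholder. When this proposition is $(\geq{?})$ and occurs positively, the \emph{strongest solution} is the largest number for which the formula holds. For a fixed query, binary search finds it with polynomially many NP queries~\cite[Section~8]{KV19}. In view of Theorem~\ref{main}, one might hope for logarithmically many. This is impossible unless $\Theta_2^P=\Delta_2^P$.

\begin{thm}\label{query}
There is a fixed value query for which it is $\Delta_2^P$-complete to decide whether a given network has an odd strongest solution.
\end{thm}

\begin{proof}
The upper bound is the binary search. For the lower bound, apply Lemma~\ref{krentel} with $d=1$ and polynomial $w$. Put the remaining variables of the resulting formula $\theta$ into a list $Z_2$, and construct $N_\theta$. By Lemma~\ref{decode}, the strongest solution to $\Ef(\xi\wedge EF(\ap{sum}_1\wedge(\geq{?})))$ in $N_\theta$ is $o_1$.
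\end{proof}

\section{Satisfiability}

A formula is \emph{satisfiable} if some flow network satisfies it. Since model checking is decidable, the satisfiable formulas are recursively enumerable. We show that they are not recursive.

\begin{thm}\label{sat}
Satisfiability of \bfls is undecidable, already for BFL formulas $\Ef\alpha\wedge\Af\beta$ in which $\alpha$ and $\beta$ have no flow quantifiers.
\end{thm}

\begin{proof}
A domino system is a finite set $P$ of tiles with relations $P_{\ap{right}},P_{\ap{up}}\subseteq P\times P$. It \emph{tiles a torus} if, for some $m\geq 1$, the points of $\mathbb Z_m^2$ can be assigned tiles so that horizontal neighbors are related by $P_{\ap{right}}$ and vertical neighbors by $P_{\ap{up}}$. Whether a given system tiles a torus is undecidable~\cite{GK72}.

The atomic propositions are the tiles, $\ap{right}$, and $\ap{up}$. Let $\ap{node}=\bigvee_{p\in P}p$. For $r\in\{\ap{right},\ap{up}\}$, let $\zug{r}\eta=EX(r\wedge EX(\ap{node}\wedge\eta))$ and $[r]\eta=\neg\zug{r}\neg\eta$. Let $\beta'$ be the conjunction of the following:
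\begin{enumerate}
\item exactly one tile holds;
\item $\zug{r}\true\wedge\bigwedge_{p\in P}\big(p\rightarrow[r]\bigvee_{(p,p')\in P_r}p'\big)$, for both values of $r$;
\item $AX(\ap{right}\vee\ap{up}\vee\neg EX\true)$;
\item $\zug{\ap{right}}\zug{\ap{up}}(\geq 1)\rightarrow[\ap{up}][\ap{right}](\geq 1)$.
\end{enumerate}
We set $\alpha=AG(\ap{node}\rightarrow(\geq 1))$ and
\[
\beta=EF\ap{node}\wedge AG\big(((\ap{right}\vee\ap{up})\rightarrow(\leq 0))\wedge(\ap{node}\rightarrow\beta')\big).
\]

Assume first that the system tiles a torus. Take a vertex for each point, labeled by its tile, with edges of capacity $1$ from $s$ and to $t$. Connect each point to its right neighbor through a new vertex labeled $\ap{right}$, and to its upper neighbor through a new vertex labeled $\ap{up}$, using edges of capacity $0$. The maximal flow satisfies $\alpha$, and every flow satisfies $\beta$.

Assume now that $N\models\Ef\alpha\wedge\Af\beta$. Call a vertex a \emph{node} if it is reachable from $s$ and satisfies $\ap{node}$. There is at least one node, and by (2) no node is a target.

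We claim that for every node $v$, there is a flow in which $v$ is the only node with positive flow. Take a flow that satisfies $\alpha$, and decompose it into unit flows along cycles and along paths from $s$ to $T$~\cite{AMO93}. One of these passes through $v$. Reachable vertices labeled $\ap{right}$ or $\ap{up}$ carry no flow. So, by (3), every node on this cycle or path is immediately followed by a target. Hence it is a path, and $v$ is its only node. The unit flow along it proves the claim.

Using (2), choose for each node $v$ a node $R(v)$ that witnesses $\zug{\ap{right}}\true$ and a node $S(v)$ that witnesses $\zug{\ap{up}}\true$. Apply (4) in $v$, with a flow in which $S(R(v))$ is the only node with positive flow. We get that $R(S(v))$ has positive flow, so $R(S(v))=S(R(v))$.

Thus $R$ and $S$ are commuting maps on a finite set. There are $a\geq 0$ and $m\geq 1$ with $R^{a+m}=R^a$ and $S^{a+m}=S^a$. Fix a node $v$, and assign to $(i,j)$ the tile of $R^{a+i}S^{a+j}(v)$. This is well defined on $\mathbb Z_m^2$, and by (1) and (2) it is a tiling.
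\end{proof}

\section{Discussion}

The complexity of flow logic is governed by the information that a quantified flow receives from its context. In \bfls it receives only a vertex. There are polynomially many vertices, so counting yields $\Theta_2^P$. A value variable passes on polynomially many bits, which yields the polynomial hierarchy. A flow quantifier on a path formula receives a path of unbounded length, which yields EXPSPACE.

Our undecidability proof uses both kinds of flow quantifiers, as well as existential path quantifiers. It leaves open the satisfiability problem for formulas with a single, outermost, existential flow quantifier, and for the linear fragment of \bflp. It would also be useful to find natural classes of networks on which every fixed \bfls formula can be checked in polynomial time. By Theorem~\ref{main}, acyclicity, bounded depth, and unit capacities are together not enough, unless P $=$ NP.

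\end{document}
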